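\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{The Nakai--Moishezon criterion for real line bundles at a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that the Nakai--Moishezon criterion for real line bundles on
complete schemes can be localized at a point. If a real line bundle, not
assumed to be nef, has positive degree on every subvariety through one point,
then it is big on every subvariety meeting some neighborhood of that point.
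Bigness on a variety already follows from the inequalities for the curves and
the surfaces through the point and for the variety itself, and none of these
three dimensions can be omitted. The proof combines the Hodge index theorem
with an algebraic form of the Minkowski problem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

We work over an algebraically closed field $k$ of arbitrary characteristic.
Schemes are separated and of finite type over $k$, and varieties are integral
schemes. Points and subvarieties are always closed. A {\em curve} or a
{\em surface} on a scheme is a subvariety of dimension one or two. Two
definitions are needed to state the results.

\begin{defn}[Ample and big $\mathbb R$-line bundles]\label{def1.1}
Let $X$ be a complete scheme or algebraic space. The elements of
$\Pic(X)_{\mathbb R}=\Pic(X)\otimes_{\mathbb Z}\mathbb R$ are called
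{\em $\mathbb R$-line bundles}. Such an element is {\em ample} if it is a
positive linear combination of ample line bundles. When $X$ is integral, it is
{\em big} if it is a positive linear combination of big line bundles.
\end{defn}

\begin{defn}[Exceptional loci]\label{def1.2}
The {\em exceptional locus} $\mathbb E(\mathcal L)$ of an $\mathbb R$-line
bundle $\mathcal L$ is the union of the positive-dimensional subvarieties $Z$
for which $\mathcal L|_Z$ is not big.
\end{defn}

Fujino and Miyamoto \cite[Theorem 1.3]{fm} proved that an $\mathbb R$-line
bundle $\mathcal L$ on a complete scheme is ample exactly when
$\mathcal L^{\dim Z}\cdot Z>0$ for all positive-dimensional subvarieties $Z$.
Our main theorem localizes their result at a single point.

\begin{thm}[Nakai--Moishezon criterion at a point]\label{thm1.3}
Let $X$ be a complete scheme, let $\mathcal L$ be an $\mathbb R$-line bundle
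on $X$, and let $x\in X$. Assume that
$$
\mathcal L^{\dim Z}\cdot Z>0
$$
for every positive-dimensional subvariety $Z$ passing through $x$. Then there
are a Zariski open neighborhood $U$ of $x$ and a number $\varepsilon>0$ such
that
\begin{itemize}
\item[(i)] $\mathcal L|_Z$ is big for every positive-dimensional subvariety
$Z$ that meets $U$, and
\item[(ii)] $\mathcal L\cdot C\geq \varepsilon\mult_xC$ for every curve $C$
through $x$.
\end{itemize}
Given a finite-dimensional subspace $V\subset\Pic(X)_{\mathbb R}$ containing
$\mathcal L$, one can choose $U$ and $\varepsilon$ so that they serve for all
elements of a neighborhood of $\mathcal L$ in $V$. If the assumption holds at
every point of $X$, then $\mathcal L$ is ample.
\end{thm}

In particular, every $\mathbb R$-line bundle satisfies
$$
\mathbb E(\mathcal L)\subset
\bigcup_{\dim Z>0,\ \mathcal L^{\dim Z}\cdot Z\leq 0}Z,
$$
and the criterion of \cite{fm} is the case in which the right-hand side is
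empty.

On projective schemes the global criterion is due to Campana and Peternell
\cite{cp} (see also \cite[Theorem 2.3.18]{laz}). Local versions are known for
{\em nef} divisors: by theorems of Nakamaye \cite{nak} and Birkar \cite{bir},
the augmented base locus $\mathbf B_+(L)$ of a nef $\mathbb R$-divisor on a
projective scheme is the union of the subvarieties with $L^{\dim Z}\cdot Z=0$.
The proof in \cite{fm} rests on this. Without nefness, the descriptions of
$\mathbf B_+$ in \cite{elmnp} and \cite{bcl} use restricted volumes, and the
bigness criterion of \cite{xiao} uses movable intersection numbers. These are
asymptotic invariants rather than intersection numbers of $L$.

In the global criterion, nefness comes for free from the inequalities for
curves, and a nef divisor with $L^{\dim Z}\cdot Z>0$ is big on $Z$. This
argument is not available at a point. Under the assumption of
Theorem \ref{thm1.3}, the point $x$ may lie in the stable base locus, and
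$\vol(\mathcal L)$ may be arbitrarily small compared with
$\mathcal L^{\dim X}$ (see Theorem \ref{thm1.6}). To our knowledge, the
bigness of $\mathcal L$ is new even for line bundles on smooth complex
projective threefolds.

The bigness comes from the next theorem, where only curves and surfaces are
tested. For $K\geq 0$, we say that $\mathcal L$ satisfies $(\ast_K)$ at $x$ if
\begin{equation}\tag{$\ast_K$}
\mathcal L\cdot C\geq 0\quad\text{and}\quad
\mathcal L^2\cdot S\geq -K\vol(\mathcal L|_S)
\end{equation}
for all curves $C$ and all surfaces $S$ through $x$. The assumption of
Theorem \ref{thm1.3} implies $(\ast_0)$.

\begin{thm}[Bigness from curves and surfaces]\label{thm1.4}
Let $X$ be a complete variety of dimension $n\geq 2$, and let $\mathcal L$ be
an $\mathbb R$-line bundle that satisfies $(\ast_K)$ at some point. If
$\mathcal L^n\neq 0$, then $\mathcal L$ is big.

More precisely, let $\pi\colon Y\to X$ be a birational morphism from a
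projective variety, and let $A$ be a nef and big $\mathbb R$-divisor on $Y$
such that $A\pm\pi^*\mathcal L$ are nef. Then
$$
\frac{\vol(\mathcal L)}{A^n}\geq
c(n,K)\left(\frac{|\mathcal L^n|}{A^n}\right)^{2^{n-2}},
$$
where $c(n,K)>0$ depends only on $n$ and $K$.
\end{thm}

The curves serve only to fix a sign (see Corollary \ref{cor4.2}). Allowing
$K>0$ turns the criterion into an equivalence.

\begin{thm}[Necessary and sufficient form]\label{thm1.5}
Let $X$ be a complete scheme, let $\mathcal L$ be an $\mathbb R$-line bundle
on $X$, and let $x\in X$. Assume that $\mathcal L^{\dim Z}\cdot Z\neq 0$ for
every positive-dimensional subvariety $Z$ through $x$. Then
$x\notin\mathbb E(\mathcal L)$ if and only if $\mathcal L$ satisfies
$(\ast_K)$ at $x$ for some $K\geq 0$.
\end{thm}

We also determine exactly which dimensions have to be tested, and we show that
$\mathbb E$ cannot be replaced by $\mathbf B_+$.

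\begin{thm}[Sharpness]\label{thm1.6}
Let $k=\mathbb C$ and $n\geq 2$.
\begin{itemize}
\item[(i)] Let $J\subset\{1,\ldots,n\}$. Consider the following statement: an
$\mathbb R$-divisor $L$ on a smooth projective $n$-fold is big whenever
$L^{\dim Z}\cdot Z>0$ for all subvarieties $Z$ through a given point with
$\dim Z\in J$. This statement is true if and only if $\{1,2,n\}\subset J$.
\item[(ii)] For $n\geq 3$, the ratio $\vol(\mathcal L)/\mathcal L^n$ can be
arbitrarily small under the assumption of Theorem \ref{thm1.3}.
\item[(iii)] The exponent $2^{n-2}$ in Theorem \ref{thm1.4} cannot be replaced
by a number smaller than $n-1$, even for $K=0$. Thus it is optimal for
$n\leq 3$.
\item[(iv)] On a smooth rational surface, there is a line bundle that satisfies
the assumption of Theorem \ref{thm1.3} at a point of its stable base locus.
There is also a line bundle that satisfies {\rm(ii)} of Theorem \ref{thm1.3}
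and is not big.
\end{itemize}
\end{thm}

We do not know the best exponent for $n\geq 4$. By (iv), Seshadri's criterion,
whose global form holds even on complete algebraic spaces (see \cite{kol2}),
has no analogue of Theorem \ref{thm1.3}~(i). Our results, on the other hand,
extend to that setting.

\begin{thm}[Complete algebraic spaces]\label{thm1.7}
Theorems \ref{thm1.3}, \ref{thm1.4}, and \ref{thm1.5} hold for complete
algebraic spaces, with closed integral subspaces in place of subvarieties.
\end{thm}

The idea behind Theorem \ref{thm1.4} is to write a curve class such as
$L^{n-1}$ as a difference of two movable classes, and to approximate these by
$(n-1)$-st powers of nef classes. That movable classes can be represented in
this way is an algebraic form of Minkowski's existence theorem, due to Lehmann
and Xiao \cite{lx} (see also Dang and Favre \cite{df2}). The inequality for
surfaces then gives a Harnack-type inequality that compares the two nef
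classes. Measuring classes on birational models by their restrictions to
surfaces is a theme of \cite{df1}, and our repeated use of the Cauchy--Schwarz
inequality resembles B{\l}ocki's argument in \cite{blo}. We do not use
Birkar's theorem.

\section{Preliminaries}\label{sec2}

In Sections \ref{sec2}--\ref{sec4}, $X$ is a complete variety of dimension
$n\geq 2$. A {\em model} of $X$ is a projective variety with a birational
morphism to $X$. Models exist by Chow's lemma, and any two are dominated by a
third.

\begin{defn}\label{def2.1}
Let $N$ be the direct limit, under pull-back, of the real N\'eron--Severi
spaces $N^1(Y)$ of all models $Y$. Its elements are called {\em classes}. A
class is {\em nef}, {\em big}, or {\em pseudo-effective} if it is so on some
model. We write $D\leq D'$ when $D'-D$ is pseudo-effective. A linear form on
$N$ is {\em positive} if it is nonnegative on pseudo-effective classes.
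\end{defn}

Intersection numbers and volumes are birational invariants, so they are
defined on $N$. An $\mathbb R$-line bundle on $X$ defines a class, and it is
big if and only if its class has positive volume. We use the following
standard facts. See \cite[Sections 1.6, 2.2, and 11.4]{laz}, and see
\cite{tak} and \cite{cut} for arbitrary characteristic.

\begin{itemize}
\item[(F1)] The volume is continuous on each $N^1(Y)$, homogeneous of degree
$n$, nondecreasing for $\leq$, and positive exactly on big classes. For nef
$H$ it equals $H^n$. A product of $n-1$ nef classes is a positive linear form.
\item[(F2)] (Fujita approximation) If $D$ is big, then $\vol(D)$ is the
supremum of $H^n$ over the nef and big classes $H\leq D$.
\item[(F3)] (Siu's inequality) If $H$ and $G$ are nef, then
$\vol(H-G)\geq H^n-nH^{n-1}\cdot G$. Hence, if $H$ is also big,
$$
G\leq n\,\frac{H^{n-1}\cdot G}{H^n}\,H.
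$$
\item[(F4)] (Hodge index theorem) If $H$ is nef and $\Omega$ is a product of
$n-2$ nef classes, then the symmetric bilinear form
$$
\Delta_{H,\Omega}(D,D')=(D\cdot H\cdot\Omega)(D'\cdot H\cdot\Omega)
-(H^2\cdot\Omega)(D\cdot D'\cdot\Omega)
$$
on $N$ is positive semi-definite. For nef and big $H$ and $G$, the sequence
$(H^{n-j}\cdot G^j)_j$ is therefore log-concave, and
$H^{n-1}\cdot G\geq (H^n)^{(n-1)/n}(G^n)^{1/n}$.
\end{itemize}

Every product of $n$ nef and big classes is positive. The next two lemmas are
weak forms of estimates in \cite{bfj} and \cite{bdpp}. We include their short
proofs.

\begin{lem}\label{lem2.2}
Let $A$ be a nef class and let $D\in N$. There is a constant $b$ such that
$$
\vol(H+tD)\geq H^n+nt\,H^{n-1}\cdot D-bt^2
$$
for all nef $H\leq A$ and all $|t|\leq 1$.
\end{lem}

\begin{proof}
By symmetry in $\pm D$, we may assume $t\geq 0$. Write $D=G_1-G_2$ with $G_1$
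and $G_2$ nef. Apply (F3) to $H+tG_1$ and $tG_2$, and expand in $t$. Every
intersection number of $H$, $G_1$, and $G_2$ lies between $0$ and
$(A+G_1+G_2)^n$, which gives the bound.
\end{proof}

\begin{lem}\label{lem2.3}
For every big class $D$ there is a nef and big class $P\leq D$ with
$D\cdot P^{n-1}\leq 2P^n$.
\end{lem}

\begin{proof}
Fix a nef class $A\geq D$. For small $t>0$, use (F2) to choose a nef and big
$P\leq D$ with $P^n\geq\vol(D)-t^2$. By Lemma \ref{lem2.2},
$$
(1+t)^n\vol(D)\geq\vol(P+tD)\geq\vol(D)+nt\,D\cdot P^{n-1}-(b+1)t^2,
$$
where $b$ is independent of $t$. Hence $D\cdot P^{n-1}\leq\vol(D)+O(t)$, and
this is at most $2P^n$ when $t$ is small enough.
\end{proof}

\section{Admissible classes}\label{sec3}

We first translate $(\ast_K)$ into a condition that does not refer to a point.

\begin{defn}[Admissible classes]\label{def3.1}
Let $\kappa\geq 1$. A class $L$ is {\em $\kappa$-admissible} if
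$$
L\cdot H\cdot\Omega\geq 0\quad\text{and}\quad
\Delta_{H,\Omega}(L,L)\leq\kappa^2(L\cdot H\cdot\Omega)^2
$$
for every nef class $H$ and every product $\Omega$ of $n-2$ nef classes.
\end{defn}

\begin{lem}\label{lem3.2}
If $\mathcal L$ satisfies $(\ast_K)$ at a point $x$, then its class $L$ is
$\sqrt{K+1}$-admissible. The first inequality of Definition \ref{def3.1} uses
only the condition on curves, and the second only the condition on surfaces.
\end{lem}

\begin{proof}
By continuity and homogeneity, we may assume that $H$ and the factors of
$\Omega$ are ample Cartier divisors on one model $\pi\colon Y\to X$. Choose
$y\in\pi^{-1}(x)$ and a closed subset $B\subsetneq Y$ outside which $\pi$ is
an open immersion.

Let $W\subset Y$ be a subvariety with $\dim W\geq 2$ and
$y\in W\not\subset B$, and let $G$ be very ample on $Y$. The members of $|2G|$
through $y$ define an immersion of $W\setminus\{y\}$. By Bertini's theorem
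\cite[Th\'eor\`eme 6.3]{jou}, a general one cuts $W\setminus\{y\}$ in an
irreducible set, and it contains no positive-dimensional component of
$B\cap W$. Its intersection with $W$ has pure dimension $\dim W-1\geq 1$. So
this intersection is supported on one subvariety $W'$, and
$y\in W'\not\subset B$.

By repeating this, we obtain a surface $S'$ and a curve $C'$ through $y$, not
contained in $B$, whose classes are positive multiples of $\Omega$ and
$H\cdot\Omega$. They map birationally onto a surface and a curve through $x$.
Thus the condition on curves gives $L\cdot H\cdot\Omega\geq 0$, and the
condition on surfaces gives $-L^2\cdot S'\leq K\vol(L|_{S'})$. We also have
$$
\vol(L|_{S'})\,(H^2\cdot S')\leq(L\cdot H\cdot S')^2.
$$
This is trivial if $L|_{S'}$ is not big, and otherwise it follows from (F2) and
(F4) on $S'$. Therefore
$-(L^2\cdot\Omega)(H^2\cdot\Omega)\leq K(L\cdot H\cdot\Omega)^2$, as required.
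\end{proof}

\begin{lem}[Harnack-type inequality]\label{lem3.3}
Let $L$ be $\kappa$-admissible. Let $H$ and $G$ be nef and big, and let
$\Omega$ be a product of $n-2$ nef and big classes. Then
$$
\left|\frac{L\cdot G\cdot\Omega}{H\cdot G\cdot\Omega}
-\frac{L\cdot H\cdot\Omega}{H^2\cdot\Omega}\right|
\leq\kappa\,\frac{L\cdot H\cdot\Omega}{H^2\cdot\Omega}
\sqrt{1-\frac{(H^2\cdot\Omega)(G^2\cdot\Omega)}{(H\cdot G\cdot\Omega)^2}}.
$$
\end{lem}

\begin{proof}
By (F4) and the Cauchy--Schwarz inequality,
$$
|\Delta_{H,\Omega}(L,G)|\leq
\kappa\,(L\cdot H\cdot\Omega)\sqrt{\Delta_{H,\Omega}(G,G)}.
$$
Divide by $(H^2\cdot\Omega)(H\cdot G\cdot\Omega)$.
\end{proof}

We write $L\preceq P$ if $L\cdot\Theta\leq P\cdot\Theta$ for every product
$\Theta$ of $n-1$ nef classes. The following is a version of (F3) for
admissible classes.

\begin{lem}\label{lem3.4}
If $L$ is $\kappa$-admissible and $P$ is nef and big, then
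$$
L\preceq(1+\kappa)^{n-1}\,\frac{L\cdot P^{n-1}}{P^n}\,P.
$$
\end{lem}

\begin{proof}
By continuity it suffices to test against $H_1\cdots H_{n-1}$ with all $H_i$
nef and big. Put $\Theta_j=H_1\cdots H_j\cdot P^{n-1-j}$ and
$\rho_j=(L\cdot\Theta_j)/(P\cdot\Theta_j)$. Apply Lemma \ref{lem3.3} with
$H=P$, $G=H_{j+1}$, and $\Omega=H_1\cdots H_j\cdot P^{n-2-j}$. It gives
$\rho_{j+1}\leq(1+\kappa)\rho_j$, so $\rho_{n-1}\leq(1+\kappa)^{n-1}\rho_0$.
\end{proof}

Next we solve the Minkowski problem approximately. The variational method is
that of \cite{lx}.

\begin{lem}\label{lem3.5}
Let $P$ be nef and big with $P^n=1$, and let $\gamma$ be a linear form on $N$
such that $\gamma-P^{n-1}$ is positive. Put
$$
m=\inf\{\gamma(H)\mid H\ \text{is nef and}\ H^n=1\}.
$$
Then $1\leq m\leq\gamma(P)$, and every minimizing sequence $(H_\nu)$ satisfies
$$
\lim_{\nu\to\infty}m\,H_\nu^{n-1}\cdot D=\gamma(D)
\quad\text{for all}\ D\in N.
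$$
\end{lem}

\begin{proof}
For nef $H$ with $H^n=1$ we have $\gamma(H)\geq P^{n-1}\cdot H\geq 1$ by (F4).
This gives the bounds on $m$. By (F3), $H_\nu\leq n\gamma(H_\nu)P$, so the
$H_\nu$ are all bounded above by one multiple of $P$. In particular, the
numbers $d_\nu=H_\nu^{n-1}\cdot D$ are bounded, and Lemma \ref{lem2.2} gives
$$
\vol(H_\nu+tD)\geq 1+ntd_\nu-bt^2\qquad(|t|\leq 1)
$$
with $b$ independent of $\nu$. Since $\gamma$ is positive, (F2) implies
$\gamma(D')\geq m\vol(D')^{1/n}$ for every big class $D'$. Hence there are
$t_0>0$ and $b'$, independent of $\nu$, such that
$$
\gamma(H_\nu)+t\gamma(D)\geq m(1+td_\nu-b't^2)\qquad(|t|\leq t_0).
$$
Any limit point $d$ of $(d_\nu)$ thus satisfies
$t(\gamma(D)-md)\geq -mb't^2$ for small $t$ of both signs. So $md=\gamma(D)$.
\end{proof}

The next proposition is the key step. It says that two positive forms which
nearly agree on nef classes also nearly agree on admissible classes. Until the
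end of Section \ref{sec4}, $c$ denotes a positive constant that depends only
on $n$ and $\kappa$ and may change from line to line.

\begin{prop}\label{prop3.6}
Let $L$ be $\kappa$-admissible, and let $P$ be a nef and big class with
$L\preceq P$. Let $\gamma_1$ and $\gamma_2$ be positive linear forms, and let
$\mu>0$ and $\eta\geq 0$. Assume that $\gamma_1(P),\gamma_2(P)\leq\mu$ and that
$$
|\gamma_1(H)-\gamma_2(H)|\leq\eta\quad\text{for all nef}\ H\leq P.
$$
Then $|\gamma_1(L)-\gamma_2(L)|\leq c\sqrt{\mu\eta}$.
\end{prop}

\begin{proof}
We rescale $L$ and $P$ by a common factor so that $P^n=1$, and then $\gamma_1$
and $\gamma_2$ by a common factor so that $\mu=1$. Since
$0\leq\gamma_i(H)\leq 1$ for nef $H\leq P$, we may assume $\eta\leq 1$. By
passing to a limit, we may also assume $\eta>0$. Finally, we add $P^{n-1}$ to
both forms, which does not change their difference. Now $\gamma_i(P)\leq 2$,
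and Lemma \ref{lem3.5} applies to $\gamma_i$, with infimum $m_i\in[1,2]$.

\setcounter{step}{0}
\begin{step}
We choose approximate solutions of the two Minkowski problems.

If $H$ is nef and $\gamma_i(H)\leq 3$ for one value of $i$, then
$P^{n-1}\cdot H\leq 3$. So $H\leq 3nP$ by (F3), and
$|\gamma_1(H)-\gamma_2(H)|\leq 3n\eta$. Applied to minimizing sequences, this
gives
$$
|m_1-m_2|\leq 3n\eta.
$$
By Lemma \ref{lem3.5}, there is a nef class $G$ with $G^n=1$ such that
$$
\gamma_2(G)\leq m_2+\eta,\qquad|m_2\,G^{n-1}\cdot L-\gamma_2(L)|\leq\eta.
$$
Having fixed $G$, we use the lemma again to find a nef class $H$ with $H^n=1$
such that
$$
|m_1\,H^{n-1}\cdot D-\gamma_1(D)|\leq\eta\quad\text{for}\ D\in\{L,P,G\}.
$$
Then
$$
m_1\,H^{n-1}\cdot G\leq\gamma_1(G)+\eta\leq m_2+(3n+2)\eta\leq m_1+8n\eta,
$$
and consequently
\begin{equation}\label{eq3.1}
1\leq H^{n-1}\cdot G\leq 1+8n\eta.
\end{equation}
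We also have
\begin{equation}\label{eq3.2}
0\leq L\cdot H^{n-1}\leq P\cdot H^{n-1}\leq 3.
\end{equation}
\end{step}

\begin{step}
We compare $L\cdot H^{n-1}$ with $L\cdot G^{n-1}$.

Put $e_j=H^{n-j}\cdot G^j$. By (F4), the ratios $r_j=e_{j+1}/e_j$ for
$0\leq j\leq n-1$ are nonincreasing. Their product is $1$, and $r_0=e_1$.
Hence $e_1^{-(n-1)}\leq r_j\leq e_1$. With (\ref{eq3.1}), this yields
$$
1-\frac{e_je_{j+2}}{e_{j+1}^2}=1-\frac{r_{j+1}}{r_j}\leq 1-e_1^{-n}\leq c\eta,
\qquad 1\leq e_{n-1}\leq 1+c\eta.
$$
Put $\rho_j=(L\cdot H^{n-1-j}\cdot G^j)/e_j$. Lemma \ref{lem3.3} with
$\Omega=H^{n-2-j}\cdot G^j$ gives
$$
|\rho_{j+1}-\rho_j|\leq c\sqrt\eta\,\rho_j\qquad(0\leq j\leq n-2).
$$
By (\ref{eq3.2}), $0\leq\rho_0\leq 3$. So all $\rho_j$ are at most $c$, and
$|\rho_{n-1}-\rho_0|\leq c\sqrt\eta$. Since $L\cdot H^{n-1}=\rho_0$ and
$L\cdot G^{n-1}=e_{n-1}\rho_{n-1}$, we get
$$
|L\cdot H^{n-1}-L\cdot G^{n-1}|\leq c\sqrt\eta.
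$$
\end{step}

Combining the two steps, we obtain
$$
|\gamma_1(L)-\gamma_2(L)|\leq 2\eta+3|m_1-m_2|
+m_2\,|L\cdot H^{n-1}-L\cdot G^{n-1}|\leq c\sqrt\eta.\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{thm1.4}}\label{sec4}

We prove the estimate for all admissible classes.

\begin{prop}\label{prop4.1}
Let $L$ be $\kappa$-admissible, and let $A$ be a nef class such that $A^n=1$
and $A\pm L$ are nef. Then
$$
|L^n|\leq c\,\vol(L)^{2^{2-n}}.
$$
\end{prop}

\begin{proof}
\setcounter{step}{0}
\begin{step}
We show that $L+tA$ is big for every $t>0$, by the argument of \cite{bdpp}.

Suppose that $t>0$ and that $L+tA$ is big, as is the case for $t>1$. Take
$P\leq L+tA$ as in Lemma \ref{lem2.3}. Since $L\cdot P^{n-1}\geq 0$, (F4) gives
$$
t\,(P^n)^{(n-1)/n}\leq tA\cdot P^{n-1}\leq(L+tA)\cdot P^{n-1}\leq 2P^n.
$$
Hence $\vol(L+tA)\geq P^n\geq(t/2)^n$. By continuity of the volume, the set of
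$t>0$ for which $L+tA$ is big is both open and closed in $(0,\infty)$. This
proves the claim.
\end{step}

\begin{step}
Fix $0<t\leq 1$. Lemma \ref{lem2.3} gives a nef and big class
$P_0\leq L+tA\leq 2A$ with
$$
L\cdot P_0^{n-1}\leq(L+tA)\cdot P_0^{n-1}\leq 2P_0^n.
$$
Put $P=2(1+\kappa)^{n-1}P_0$. Using Lemma \ref{lem3.4}, we have
\begin{equation}\label{eq4.1}
L\preceq P,\qquad P\leq cA,\qquad P^n\leq c\vol(L+tA).
\end{equation}
For $2\leq j\leq n$, define
$$
\beta_j=\sup\bigl\{|L^j\cdot H_1\cdots H_{n-j}|\ \big|\
H_i\ \text{is nef and}\ H_i\leq P\ \text{for all}\ i\bigr\}.
$$
These numbers are finite because $A\pm L$ are nef. We claim that
\begin{equation}\label{eq4.2}
\beta_2\leq\kappa^2P^n.
\end{equation}
Replacing $H_i$ by $(1-s)H_i+sP$ and letting $s\to 0$, we may assume that the
$H_i$ are big. Put $\Omega=H_1\cdots H_{n-2}$. From
$0\leq\Delta_{P,\Omega}(L,L)\leq\kappa^2(L\cdot P\cdot\Omega)^2$ and
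$0\leq L\cdot P\cdot\Omega\leq P^2\cdot\Omega$ we get
$$
|L^2\cdot\Omega|\,(P^2\cdot\Omega)\leq\kappa^2(L\cdot P\cdot\Omega)^2
\leq\kappa^2(P^2\cdot\Omega)^2.
$$
Since $0<P^2\cdot\Omega\leq P^n$, the claim follows.
\end{step}

\begin{step}
We show that
\begin{equation}\label{eq4.3}
\beta_{j+1}\leq c\sqrt{\beta_j}\qquad(2\leq j\leq n-1).
\end{equation}
Let $\Theta$ be a product of $n-j-1$ nef classes that are $\leq P$. The classes
$A_\pm=(A\pm L)/2$ are nef, with $L=A_+-A_-$ and $A=A_++A_-$. Expand
$(A_+-A_-)^j\cdot\Theta$ and collect the terms according to their signs. We
obtain positive linear forms $\gamma_1$ and $\gamma_2$ with
$$
\gamma_1-\gamma_2=L^j\cdot\Theta,\qquad\gamma_1+\gamma_2=A^j\cdot\Theta.
$$
By (\ref{eq4.1}), $\gamma_i(P)\leq A^j\cdot P^{n-j}\leq c$. By the definition
of $\beta_j$, we have $|\gamma_1(H)-\gamma_2(H)|\leq\beta_j$ for all nef
$H\leq P$. Proposition \ref{prop3.6} now gives
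$|L^{j+1}\cdot\Theta|\leq c\sqrt{\beta_j}$, which is (\ref{eq4.3}).
\end{step}

By (\ref{eq4.1}), (\ref{eq4.2}), and (\ref{eq4.3}),
$$
|L^n|=\beta_n\leq c\,\vol(L+tA)^{2^{2-n}}.
$$
The constant does not depend on $t$, so we can let $t\to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.4}]
By Lemma \ref{lem3.2}, the class of $\mathcal L$ is $\sqrt{K+1}$-admissible.
Rescale $\mathcal L$ and $A$ by a common factor so that $A^n=1$. The inequality
is then Proposition \ref{prop4.1}. Any sufficiently ample divisor on a model
can serve as $A$, so $\mathcal L^n\neq 0$ implies $\vol(\mathcal L)>0$.
\end{proof}

\begin{cor}\label{cor4.2}
Let $\mathcal L$ be an $\mathbb R$-line bundle on $X$ with
$\mathcal L^n\neq 0$. If $\mathcal L^2\cdot S\geq 0$ for every surface $S$
through some point, then $\mathcal L$ or $-\mathcal L$ is big.
\end{cor}

\begin{proof}
By Lemma \ref{lem3.2}, the classes $\pm L$ satisfy the second inequality of
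Definition \ref{def3.1} with $\kappa=1$. Consider the function
$f=L\cdot H_1\cdots H_{n-1}$ on tuples of nef and big classes. Suppose that it
vanishes at a tuple, written as $H\cdot\Omega$. Then
$\Delta_{H,\Omega}(L,L)=0$. So $\Delta_{H,\Omega}(L,G)=0$ for all $G$, that is,
$L\cdot G\cdot\Omega=0$. Changing one entry at a time, we see that $f$ vanishes
identically. By multilinearity $L^n=0$, a contradiction.

Since the tuples form a convex set, $f$ has constant sign. Thus $L$ or $-L$ is
$1$-admissible, and Proposition \ref{prop4.1} applies.
\end{proof}

\section{Proofs of Theorems \ref{thm1.3} and \ref{thm1.5}}\label{sec5}

To pass from varieties to schemes, we need to know that bigness on all
subvarieties through a point is an open and uniform condition.

\begin{lem}\label{lem5.1}
Let $X$ be a complete scheme, and let $V\subset\Pic(X)_{\mathbb R}$ be a
finite-dimensional subspace. Let $\mathcal L\in V$ and
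$x\notin\mathbb E(\mathcal L)$. Then there are an open neighborhood $U$ of $x$,
a neighborhood $\mathcal V$ of $\mathcal L$ in $V$, and positive numbers
$\varepsilon$ and $K$ with the following properties.
\begin{itemize}
\item[(1)] $\mathcal M|_Z$ is big for all $\mathcal M\in\mathcal V$ and all
positive-dimensional subvarieties $Z$ meeting $U$.
\item[(2)] $\mathcal M\cdot C\geq\varepsilon\mult_xC$ for all
$\mathcal M\in\mathcal V$ and all curves $C$ through $x$.
\item[(3)] $|\mathcal L^2\cdot S|\leq K\vol(\mathcal L|_S)$ for all surfaces
$S$ through $x$.
\end{itemize}
\end{lem}

\begin{proof}
For each closed subset $T\subset X$, we find data that work for the
subvarieties contained in $T$, by induction on $\dim T$. Data for finitely many
closed subsets can be combined, so we may assume that $T$ is a variety. If
$x\notin T$, take $U=X\setminus T$. If $\dim T=0$, there is nothing to prove.
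In the remaining case $\mathcal L|_T$ is big.

Let $\pi\colon Y\to T$ be a model. By Kodaira's lemma,
$\pi^*\mathcal L\equiv 2H+F$, where $H$ is an ample $\mathbb R$-divisor and $F$
is a nonnegative combination of effective Cartier divisors. Choose
$\mathcal V$ so that $\pi^*\mathcal M-H-F$ is ample for all
$\mathcal M\in\mathcal V$. Choose a closed subset $T'\subsetneq T$ that
contains $\pi(\Supp F)$ and over whose complement $\pi$ is an isomorphism. The
induction hypothesis deals with the subvarieties of $T'$.

Let $Z\subset T$ be a positive-dimensional subvariety not contained in $T'$,
and let $Z'$ be its strict transform. Then $(\pi^*\mathcal M-H)|_{Z'}$ is
pseudo-effective, so
$$
\vol(\mathcal M|_Z)\geq H^{\dim Z}\cdot Z'>0.
$$
This gives (1). Choose $a>0$ such that $aH\pm\pi^*\mathcal L$ are nef. If $Z$
is a surface, then $|\mathcal L^2\cdot Z|\leq a^2H^2\cdot Z'$, which gives (3).

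For (2), choose a Cartier divisor $G$ on $Y$ such that
$\mathfrak m_x\mathcal O_Y\otimes\mathcal O_Y(G)$ is globally generated, and
choose $\varepsilon>0$ such that $H-\varepsilon G$ is ample. If $Z$ is a curve
through $x$, then $\mathfrak m_x$ defines a divisor of degree $\mult_xZ$ on its
normalization. Hence $G\cdot Z'\geq\mult_xZ$, and
$\mathcal M\cdot Z\geq H\cdot Z'\geq\varepsilon\mult_xZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.5}]
If $x\notin\mathbb E(\mathcal L)$, then $(\ast_K)$ holds for some $K$ by
Lemma \ref{lem5.1}. Conversely, assume $(\ast_K)$, and let $Z$ be a
positive-dimensional subvariety through $x$. If $Z$ is a curve, then
$\mathcal L\cdot Z$ is nonnegative and nonzero, so $\mathcal L|_Z$ is big. If
$\dim Z\geq 2$, then $\mathcal L|_Z$ satisfies $(\ast_K)$ at $x$, and it is big
by Theorem \ref{thm1.4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
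Theorem \ref{thm1.5} with $K=0$ shows that $x\notin\mathbb E(\mathcal L)$.
Lemma \ref{lem5.1} then gives (i) and (ii), together with the uniformity in
$V$.

Now suppose that the assumption holds at every point. We finish by rational
approximation, as in \cite{fm}. Let $V$ be spanned by finitely many line
bundles and contain $\mathcal L$. Finitely many of the open sets $U$ cover $X$.
So $\mathcal L$ has a neighborhood in $V$ whose elements are big on every
positive-dimensional subvariety. Such an element is nef, and hence has positive
degree on each of these subvarieties. If it is rational, it is ample by the
classical Nakai--Moishezon criterion (see \cite{kle}). Since $\mathcal L$ is a
convex combination of such rational elements, it is ample.
\end{proof}

\section{Proof of Theorem \ref{thm1.6}}\label{sec6}

In this section $k=\mathbb C$. Let $\Gamma$ be an elliptic curve with a
nonconstant map $z\colon\Gamma\to\mathbb P^1$, and put $X_0=\Gamma^n$. Let
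$z_i$ be the function $z$ on the $i$-th factor, and let $A_i$ be its divisor of
zeros. The $A_i$ are nef with $A_i^2\equiv 0$, and $A=\sum_iA_i$ is ample. Fix
a point $x\notin\Supp A$.

We consider classes on blow-ups of $X_0$ along ideals that are trivial outside
$\Supp A$. A subvariety $Z$ through $x$ is identified with its strict
transform, and we put $\deg Z=A^{\dim Z}\cdot Z$. We write $D\leq_xD'$ if
$D'-D$ is numerically the sum of a nef class and an effective divisor whose
support misses $x$. This inequality is preserved when we intersect with $Z$ and
with $\dim Z-1$ nef classes. On such a blow-up, a large multiple of $A$ minus
the exceptional Cartier divisor is ample. So every class is a difference of two
nef classes, each $\leq_x$ a multiple of $A$.

The following lemma says that, in any dimension $d\geq 3$, an exceptional
divisor can make all degrees positive while barely changing the degrees in
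lower dimensions.

\begin{lem}\label{lem6.1}
Let $M$ be a class as above, let $3\leq d\leq n$, and let
$\delta,\Lambda>0$. On a higher blow-up of the same kind there is an effective
$\mathbb R$-Cartier divisor $F$, exceptional over $X_0$ and with support
missing $x$, such that every subvariety $Z$ through $x$ satisfies
\begin{align*}
|(M+F)^r\cdot Z-M^r\cdot Z|&\leq\delta\deg Z&&\text{if}\ 0<r=\dim Z<d,\\
(M+F)^d\cdot Z&\geq\Lambda\deg Z&&\text{if}\ \dim Z=d.
\end{align*}
\end{lem}

\begin{proof}
\setcounter{step}{0}
\begin{step}
On $(\mathbb P^1)^d$, with affine coordinates $w_1,\ldots,w_d$, consider the
following ideals supported at the origin:
$$
\mathfrak a=(w_1,\ldots,w_d),\qquad
\mathfrak b=(w_1,w_2,w_3^2,\ldots,w_d^2).
$$
Let $E_{\mathfrak a}$ and $E_{\mathfrak b}$ be the effective Cartier divisors
that they define on the blow-up of $\mathfrak a\mathfrak b$. Put
$$
D_0=\begin{cases}
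E_{\mathfrak a}&\text{if $d$ is odd},\\
2E_{\mathfrak a}-E_{\mathfrak b}&\text{if $d$ is even}.
\end{cases}
$$
Since $\mathfrak a^2\subset\mathfrak b\subset\mathfrak a$, the divisor $D_0$ is
effective and is bounded above by the pull-back of $\{w_d=0\}$.

We claim that $D_0^d>0$. For odd $d$, we have $D_0^d=1$. For even $d$, blow up
the origin, and then the linear subspace $\{w_1=w_2=0\}$ of the exceptional
$\mathbb P^{d-1}$. On the resulting model, $D_0$ is the strict transform of
this $\mathbb P^{d-1}$. Its normal bundle has class $g-2h$, where $h$ is the
hyperplane class and $g$ is the class of the pencil of hyperplanes through the
subspace. Since $g^2=0$ and $g\cdot h^{d-2}=1$,
$$
D_0^d=(g-2h)^{d-1}=2^{d-2}(d-3)>0.
$$

Let $\xi$ be the class of $\mathcal O(1,\ldots,1)$. Then $\xi-E_{\mathfrak a}$
and $2\xi-E_{\mathfrak b}$ are base point free. So $D_0$ is a difference of two
nef classes, namely $\xi-(\xi-E_{\mathfrak a})$ or
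$(2\xi-E_{\mathfrak b})-(2\xi-2E_{\mathfrak a})$.
\end{step}

\begin{step}
Fix $I=\{i_1<\cdots<i_d\}$ and put $A_I=A_{i_1}\cdots A_{i_d}$. For a positive
integer $q$, consider the morphism
$$
\varphi_q=(z_{i_1}^q,\ldots,z_{i_{d-1}}^q,z_{i_d})\colon
X_0\to(\mathbb P^1)^d,
$$
and put $D_q=q^{(1-d)/d}\varphi_q^*D_0$ on the blow-up of the inverse image of
$\mathfrak a\mathfrak b$. This divisor is effective and exceptional, and its
support misses $x$. By Step 1,
$$
0\leq_xD_q\leq_xq^{(1-d)/d}A,
$$
and $D_q$ is a difference of two nef classes that are $\leq_x2q^{1/d}A$.

Let $Z\ni x$ have dimension $r\leq d$, and let $1\leq i\leq r$. Expand
$D_q^{i-1}\cdot M^{r-i}$ into products of nef classes, and apply the displayed
bound to the remaining factor $D_q$. We get
$$
|D_q^i\cdot M^{r-i}\cdot Z|\leq b\,q^{(i-d)/d}\deg Z,
$$
where $b$ is independent of $q$ and $Z$. If $r=d$, the projection formula gives
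$D_q^d\cdot Z=(D_0^d)(A_I\cdot Z)$. Thus, for fixed $\lambda>0$ and
$q\to\infty$,
$$
(M+\lambda D_q)^r\cdot Z-M^r\cdot Z=
\begin{cases}
o(1)\deg Z&\text{if}\ r<d,\\
\lambda^d(D_0^d)(A_I\cdot Z)+o(1)\deg Z&\text{if}\ r=d,
\end{cases}
$$
uniformly in $Z$.
\end{step}

\begin{step}
There is a constant $b_0$ with $|M^d\cdot Z|\leq b_0\deg Z$ for all
$d$-dimensional $Z\ni x$. Choose $\lambda$ with
$\lambda^dD_0^d/d!\geq\Lambda+b_0+\delta$. Apply Step 2 successively for all
subsets $I$ of cardinality $d$, each time to the class obtained so far. Take
each $q$ so large that the errors add up to at most $\delta\deg Z$. Since
$\sum_IA_I\equiv A^d/d!$, the sum $F$ of the added divisors has the required
properties.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.6}]
If $F$ is effective and exceptional over $X_0$, then $\vol(M+F)=\vol(M)$ for
every class $M$ on $X_0$. We may always pass to a resolution that is an
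isomorphism near $x$.

\smallskip
(i) The condition on $J$ is sufficient by Theorem \ref{thm1.4}. For each
$j\in\{1,2,n\}$, we construct a divisor $L$ that is not big but has positive
degree on all $Z\ni x$ with $0<\dim Z\neq j$.

Choose $v\in\mathbb R^n$ whose coordinates are linearly independent over
$\mathbb Q$. A real positive semi-definite symmetric matrix with kernel
$\mathbb Rv$ defines a translation-invariant semi-positive $(1,1)$-form on
$X_0$. Its class $P$ lies in $N^1(X_0)$. It is nef with $P^n=0$, so it is not
big. If $P^{\dim Z}\cdot Z=0$, then $v$ is tangent to $Z$ at all smooth points,
and $Z$ is invariant under translation by $\mathbb Cv$. The image of
$\mathbb Cv$ in $X_0$ is dense by Kronecker's theorem, so $Z=X_0$. Thus $L=P$
works for $j=n$.

For $j=2<n$, start from $P$ and apply Lemma \ref{lem6.1} successively for
$d=3,\ldots,n$, with $\Lambda=1$ and $\delta=1/(2n)$. We obtain $L=P+F$, which
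is not big and has degree at least $\frac12\deg Z$ on every $Z\ni x$ with
$\dim Z\geq 3$. Curves through $x$ satisfy $L\cdot C\geq P\cdot C>0$.

For $j=1$, do the same starting from $-A$, whose degree on a surface $S$ is
$\deg S$. The result $L=-A+F$ is not big, and it has degree at least
$\frac12\deg Z$ on every $Z\ni x$ with $\dim Z\geq 2$.

\smallskip
(ii) Apply Lemma \ref{lem6.1} with $M=A$, $d=n$, and $\delta=1/2$. Then $L=A+F$
satisfies the assumption of Theorem \ref{thm1.3} at $x$. We have $\vol(L)=A^n$
and $L^n\geq\Lambda A^n$, where $\Lambda$ is arbitrary.

\smallskip
(iii) Suppose that the inequality holds for $K=0$ with exponent $\theta$.
Taking $L=tA$ with $t\to 0$ shows that $\theta\geq 1$. This settles the case
$n=2$, so let $n\geq 3$.

Let $F$ be the exceptional Cartier divisor of the blow-up of the ideal of the
finite scheme $qA_1\cap\cdots\cap qA_{n-1}\cap A_n$. Put
$$
B=q(A_1+\cdots+A_{n-1})+A_n,\qquad t=q^{-1/2},\qquad L=A+tF.
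$$
Then $B-F$ is nef and $0\leq_xF\leq_xA$. Since $F$ is contracted to points,
every intersection number that involves both $F$ and a class from $X_0$
vanishes. For a surface $S\ni x$, we therefore have
$$
-F^2\cdot S=F\cdot(B-F)\cdot S\leq A\cdot(B-F)\cdot S\leq qA^2\cdot S.
$$
So $L^2\cdot S=A^2\cdot S+t^2F^2\cdot S\geq 0$, and $L$ satisfies $(\ast_0)$ at
$x$.

The class $A'=A+t(2B-F)$ is nef and big, and $A'\pm L$ are nef. Since
$|F^n|=q^{n-1}A_1\cdots A_n$, as $q\to\infty$ we have
$$
\vol(L)=A^n,\qquad|L^n|\asymp q^{(n-2)/2},\qquad
(A')^n\leq(A+2tB)^n=O(q^{(n-1)/2}).
$$
The assumed bound $|L^n|^\theta=O\bigl(\vol(L)\,((A')^n)^{\theta-1}\bigr)$ now
forces $\theta(n-2)\leq(\theta-1)(n-1)$, that is, $\theta\geq n-1$.

\smallskip
(iv) Blow up a point of $\mathbb P^2$, and then a point of the exceptional
curve. The two exceptional curves satisfy $C_1^2=-2$, $C_2^2=-1$, and
$C_1\cdot C_2=1$. Put $F=2C_1+C_2$ and take $x\in C_2\setminus C_1$. Then
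$F^2=-5$ and $F\cdot C_2=1$. Every other curve $C$ through $x$ satisfies
$F\cdot C\geq C_2\cdot C\geq\mult_xC$. So $F$ has property (ii) of
Theorem \ref{thm1.3}, although it is not big.

Let $H$ be the pull-back of a line and put $L=3H+F$. Then $L^2=4$, and
$L\cdot C>0$ for every curve through $x$. Since $F$ is exceptional, $mF$ is the
fixed part of $|mL|$ for every $m>0$. Hence $x$ lies in the stable base locus
of $L$.
\end{proof}

\section{Proof of Theorem \ref{thm1.7}}\label{sec7}

Our arguments take place on projective models, so the extension to algebraic
spaces needs only standard facts.

\begin{proof}[Proof of Theorem \ref{thm1.7}]
Chow's lemma holds for complete algebraic spaces
\cite[Chapter IV, Theorem 3.1]{knu}. Thus every closed integral subspace has a
model, and the morphism from the model is an isomorphism over a dense open
subspace. Intersection numbers, volumes, and bigness can be computed on any
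model.

In Sections \ref{sec2}--\ref{sec4}, the space $X$ itself enters only through
Lemma \ref{lem3.2}. There we used only that $C'$ and $S'$ map birationally onto
closed integral subspaces through $x$, and this remains true. So
Theorem \ref{thm1.4} holds.

The proof of Lemma \ref{lem5.1} uses induction on the dimension of closed
subspaces, their models, and the multiplicity of a curve at $x$. A complete
one-dimensional algebraic space is a scheme, so that proof applies unchanged.
Theorem \ref{thm1.5} and all assertions of Theorem \ref{thm1.3} except the last
follow as in Section \ref{sec5}. For the last one, we use the Nakai--Moishezon
criterion for line bundles on complete algebraic spaces
\cite[Theorem 3.11]{kol1} in place of \cite{kle}.
\end{proof}

\end{document}
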